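\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tv}{TV}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\dfan}{\mathcal{S}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

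\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{defn}[lemma]{Definition}

\title{An Elementary Approach to $T$-Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilten and Vollmert used Minkowski decompositions to deform rational
$T$-varieties of complexity one, and proved that the resulting families span
the first-order deformations of a smooth complete toric variety. We give short
proofs of both the construction and the spanning theorem. The charts of the
family are glued by inverting explicit monomials, and spanning is proved by
shrinking a path towards a vertex. No Euler sequence or vanishing theorem is
used. The argument also shows that the families span $H^1(X,\T_X)$ for every
toric variety $X$ whose fan has convex support.
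\end{abstract}

\noindent Keywords: Torus actions, Minkowski sums, first-order deformations

\medskip
\noindent MSC: Primary 14D15; Secondary 14M25.

\section*{Introduction}
Minkowski decompositions entered the deformation theory of toric varieties
through K.~Altmann's work on the affine case~\cite{Alt}. For a smooth complete
toric variety $X$, N.~Ilten~\cite{Ilt} computed the space $T^1_X$ of first-order
deformations in terms of certain graphs. Ilten and R.~Vollmert~\cite{IV} then
associated a flat family, called a $T$-deformation, to each admissible
decomposition of a divisorial fan on $\PP^1$. Their paper culminates in the
theorem that the $T$-deformations attached to the components of these graphs
span $T^1_X$. Independently, A.~Mavlyutov~\cite{Mav} built families of complete
intersections in Cox coordinates and proved a spanning theorem for complete
simplicial toric varieties with Gorenstein terminal singularities.

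The purpose of this note is to reprove the construction and the spanning theorem
of~\cite{IV} by simpler means. From the literature we take only the basic
formalism of polyhedral divisors, which is summarized in
section~\ref{sec:tvar}. In section~\ref{sec:affine} we write down the coordinate
ring of the affine family, from which flatness and the fibers can be read off.
In section~\ref{sec:fans} we glue. Each overlap of charts is a union of
principal open sets of explicit monomials, and the same monomials work on the
total space and on every fiber. This replaces lemmas 4.7--4.9 of~\cite{IV}. We
also point out that the description of some non-general fibers in~\cite{IV}
tacitly uses an identity which can fail. Our description holds without
exception, and we prove the identity for slices with convex support.

In section~\ref{sec:ks} we obtain the Kodaira-Spencer class by lifting the
vector field $\partial_t$ to each chart. The spanning theorem is proved in
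section~\ref{sec:toric}. It rests on one observation: in a polyhedral
subdivision, the cells having a given point as their only vertex form a cone
with that apex. This allows us to read off from an arbitrary cocycle its
coefficients with respect to the $T$-deformations.

The proof of spanning in~\cite{IV} goes through the generalized Euler sequence
and the cohomology of the boundary divisors, computed in~\cite{Ilt}. So do the
later descriptions of $H^1(X,\T_X)$ for $\QQ$-factorial $X$ in~\cite{IT,IR}.
A.~Laface and M.~Melo~\cite{LM} realize the toric families as trinomial
hypersurfaces and recompute their cocycles, but quote from~\cite{IV} that these
cocycles span. Our argument uses none of these tools, and as a by-product the
fan need not be smooth or even simplicial. The families, the graphs and the
Kodaira-Spencer formula are those of~\cite{Ilt,IV}. Other borrowed ideas are
credited where they occur.

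\section{Background on T-Varieties}\label{sec:tvar}
We work over $\CC$. Let $N$ and $M$ be dual lattices. Polyhedra in $N_\QQ$ are
assumed to contain no line, and in topological arguments we pass to their real
closures. We write $\tail\Delta$ for the recession cone of $\Delta$,
$\face(\Delta,w)$ for the face on which $w$ is minimal, $\prec$ for the face
relation, and $[w=m]$ for the set where $w$ has the value $m$. The empty set is
a face of every polyhedron, $\Delta+\emptyset=\emptyset$, and
$\min\emptyset=\infty$.

Let $Y$ be smooth and projective over an affine variety, and let $\delta$ be a
pointed cone. A \emph{polyhedral divisor} $\D=\sum\D_P\otimes P$ with tailcone
$\delta$ assigns to each prime divisor $P$ either $\emptyset$ or a polyhedron
with tailcone $\delta$, with $\D_P=\delta$ for almost all $P$. Its \emph{locus}
$\loc\D$ is the complement of the $P$ with $\D_P=\emptyset$. Put
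\[
\D(u)=\sum_P\min\pair{\D_P}{u}\,P,\qquad
A(\D)=\bigoplus_{u\in\delta^\vee\cap M}H^0\big(\loc\D,\D(u)\big)\chi^u,
\]
and $X(\D)=\spec A(\D)$. One calls $\D$ \emph{proper} if $Y\setminus\loc\D$ is
the support of an effective semiample divisor, and on $\loc\D$ each $\D(u)$ is
semiample, and big for $u$ interior to $\delta^\vee$. In this case $X(\D)$ is a
normal affine variety \cite[theorem 3.1]{AH}.

Inclusions and intersections of polyhedral divisors are taken coefficientwise.
For proper $\D'\subset\D$ we have $A(\D)\subset A(\D')$, and $\D'\prec\D$ means
that $X(\D')\to X(\D)$ is an open embedding. A \emph{divisorial fan} $\dfan$ is
a finite set of proper polyhedral divisors, closed under intersection, any two
of which meet in a common face. The $X(\D)$ then glue along the $X(\D\cap\D')$
to a possibly non-separated scheme $X(\dfan)$ \cite[theorem 5.3]{AHS}. The
\emph{slice} $\dfan_P$ consists of the nonempty $\D_P$ with $\D\in\dfan$, which
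we call its \emph{cells}.

On $Y=\PP^1$, put $\deg\D=\sum_P\D_P$. Here properness simply says that
$\deg\D\subset\delta\setminus\{0\}$. By \cite[proposition 1.1]{IS}, a face
$\D'\prec\D$ with tailcone $\delta'$ satisfies
\begin{equation}\label{eq:face}
\D'_P\prec\D_P\ \text{ for all }P,\qquad \deg\D'=\deg\D\cap\delta'.
\end{equation}
We will not use the converse. We do need the following elementary fact, which
also appears in \cite[lemma 4.6]{IV}.

\begin{lemma}\label{lem:summands}
Let $\emptyset\neq\nabla_j\subset\Delta_j$ be finitely many polyhedra, where the
$\nabla_j$ share a tailcone $\delta'$ and the $\Delta_j$ share a tailcone. If
$\sum\nabla_j=\face(\sum\Delta_j,w)$, then $\nabla_j=\face(\Delta_j,w)$ for all
$j$.
\end{lemma}
\begin{proof}
A sum of points of the $\Delta_j$ minimizes $w$ exactly when each summand does.
So $\nabla_j\subset F_j:=\face(\Delta_j,w)$ and $\sum\nabla_j=\sum F_j$; in
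particular $\tail F_j=\delta'$. For $u\in(\delta')^\vee$, the inequalities
$\min\pair{\nabla_j}{u}\geq\min\pair{F_j}{u}$ add up to an equality. Hence each
of them is an equality.
\end{proof}

\section{Deforming Polyhedral Divisors}\label{sec:affine}
Fix a nonempty finite set $\mcP\subset\PP^1$. For each $P\in\mcP$, fix an
integer $r_P\geq0$ and a coordinate $y_P=\ell_P/\ell'_P$ vanishing at $P$, where
$\ell_P,\ell'_P\in\CC[x_0,x_1]$ are linear forms. Let $J$ be the disjoint union
of the \emph{blocks} $J_P=\{(P,i)\mid 0\leq i\leq r_P\}$. Take variables
$t_{P,i}$ for $1\leq i\leq r_P$, set $t_{P,0}=0$, and for $j=(P,i)$ put
\[
\ell_j=\ell_P-t_{P,i}\,\ell'_P,\qquad D_j=V(\ell_j)\subset Y^\tot:=\PP^1\times B.
\]
Here $B$ is any affine open neighborhood of $0$ in $\spec\CC[t_{P,i}]$ over
which divisors $D_j$ from different blocks are disjoint. Over a closed point
$\lambda\in B$, the divisor $D_j$ restricts to a point $D_j(\lambda)\in\PP^1$.

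All our polyhedral divisors on $Y^\tot$ have the form
$\E=\sum_{j\in J}\E_j\otimes D_j$. If $\E$ has tailcone $\delta$ and
$I\subset J$, we write
\[
h_j(u)=\min\pair{\E_j}{u},\qquad \E_I=\delta+\sum_{j\in I}\E_j,\qquad
\deg\E=\E_J.
\]
The restriction of $\E$ is $\E|_\lambda=\sum\E_j\otimes D_j(\lambda)$, with the
coefficients of coinciding points added. For a rational function $f\neq0$ we
have
\begin{equation}\label{eq:member}
f\chi^u\in A(\E)\iff u\in\delta^\vee\ \text{ and }\ \Div f+\sum_jh_j(u)D_j\geq0.
\end{equation}
The same formula, with $D_j(\lambda)$ in place of $D_j$, describes
$A(\E|_\lambda)$. Since poles occur only along the $D_j$, the substitution
$t=\lambda$ is a ring homomorphism on each $A(\E)$, compatible with all
inclusions among these rings.

If $\deg\E\subset\delta\setminus\{0\}$, then $\E$ and all $\E|_\lambda$ are
proper. Indeed, every $D_j$ has the ample class $\CO(1)$. So either the locus is
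the affine complement of an ample divisor, or it is everything and $\E(u)$ has
$\min\pair{\deg\E}{u}$ times this class.

\begin{defn}
Fix a tailcone $\delta$. A decomposition $\Delta=\Delta^0+\dots+\Delta^r$, all
of whose terms are empty or have tailcone $\delta$, is \emph{admissible} if for
every $u\in\delta^\vee\cap M$ at most one of the values $\min\pair{\Delta^i}{u}$
lies in $\QQ\setminus\ZZ$.
\end{defn}

Let $\D$ be proper on $\PP^1$ with $\D_P=\delta$ for $P\notin\mcP$, and let
$\D_P=\sum_{i=0}^{r_P}\D_P^i$ be admissible decompositions for $P\in\mcP$. Put
$\D^\tot=\sum\D_P^i\otimes D_{(P,i)}$ and $\D^{(\lambda)}=\D^\tot|_\lambda$.
These have the same degree as $\D=\D^{(0)}$, so they are proper.

\begin{thm}[{\cite[theorem 2.8]{IV}}]\label{thm:affine}
The morphism $X(\D^\tot)\to B$ is flat, and the substitution $t=\lambda$
identifies its fiber over $\lambda$ with $X(\D^{(\lambda)})$.
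\end{thm}
\begin{proof}
Let $g$ be the product of the $\ell_j$ with empty coefficient, and let $j$ now
run over the remaining indices. For $u\in\delta^\vee\cap M$, the degree $u$ part
of $A(\D^\tot)$ is
\[
\chi^u\prod_j\ell_j^{-\floor{h_j(u)}}\cdot\CO(B)[x_0,x_1,g^{-1}]_d,
\qquad d=\sum_j\floor{h_j(u)},
\]
where the subscript is the degree in $x_0,x_1$. As an $\CO(B)$-module, this is a
direct summand of a localized polynomial ring, so it is flat. Its fiber at
$\lambda$ is the same expression with $t=\lambda$, that is, the space of
sections of $\sum\floor{h_j(u)}D_j(\lambda)$ on $\loc\D^{(\lambda)}$. Points
$D_j(\lambda)$ coincide only within a block, and in each block at most one
$h_j(u)$ is not an integer. This divisor therefore equals
$\floor{\D^{(\lambda)}(u)}$ on the locus.
\end{proof}

\section{Deforming Divisorial Fans}\label{sec:fans}
Let $\dfan$ be a divisorial fan on $\PP^1$ such that $\D_P=\tail\D$ for all
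$\D\in\dfan$ and $P\notin\mcP$.

\begin{defn}[{\cite[definition 4.1]{IV}}]\label{def:decomp}
A \emph{decomposition} of $\dfan$ assigns to each $P\in\mcP$ and each cell
$\Delta\in\dfan_P$ an admissible decomposition
$\Delta=\Delta^0+\dots+\Delta^{r_P}$, subject to two conditions:
\begin{enumerate}
\item\label{it:compat} $(\Delta\cap\nabla)^i=\Delta^i\cap\nabla^i$ for all $i$
whenever $\Delta,\nabla\in\dfan_P$ meet;
\item\label{it:faces}
$\sum_{i\in I}\bigcap_{\Delta\in\I}\Delta^i\prec
\sum_{i\in I}\bigcap_{\Delta\in\J}\Delta^i$ for all nonempty
$\J\subset\I\subset\dfan_P$ and $I\subset\{0,\dots,r_P\}$.
\end{enumerate}
\end{defn}

Condition~\ref{it:compat} alone gives
\begin{equation}\label{eq:sum}
\sum_{i=0}^{r_P}\ \bigcap_{\Delta\in\I}\Delta^i=\bigcap_{\Delta\in\I}\Delta.
\end{equation}
This follows by induction if the right side is nonempty, and from the obvious
inclusion $\subset$ if it is empty.

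Setting $\D_P^i=\emptyset$ whenever $\D_P=\emptyset$, we obtain $\D^\tot$ for
each $\D\in\dfan$. For nonempty $\I\subset\dfan$ put
$\D^\I=\bigcap_{\D\in\I}\D$ and $\D^{\I,\tot}=\bigcap_{\D\in\I}\D^\tot$, and let
$\dfan^\tot$ be the set of all $\D^{\I,\tot}$.

\begin{thm}[{cf.\ \cite[proposition 4.3 and theorem 4.4]{IV}}]\label{thm:glue}
The set $\dfan^\tot$ is a divisorial fan, and $\pi\colon X(\dfan^\tot)\to B$ is
flat. For every $\lambda\in B$, the fiber $\pi^{-1}(\lambda)$ is obtained by
gluing the varieties $X(\E|_\lambda)$, $\E\in\dfan^\tot$, along their open
subsets $X((\E\cap\E')|_\lambda)$. The fiber over $0$ is $X(\dfan)$.
\end{thm}

The family $\pi$ is the \emph{$T$-deformation} of the decomposition. For the
proof we use a monomial case of the localization formula of
\cite[proposition 3.3]{AHS}, which is easily checked directly.

\begin{lemma}\label{lem:monomial}
Let $\E=\sum\E_j\otimes D_j$ have tailcone $\delta$. Take
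$w\in\delta^\vee\cap M$ and integers $m_j\leq h_j(w)$ with sum zero, and put
\[
s=\chi^w\prod_j\ell_j^{-m_j}\in A(\E),\qquad
\G=\sum_j\big(\E_j\cap[w=m_j]\big)\otimes D_j,
\]
where $\G$ has tailcone $\delta\cap w^\perp$. Then $A(\E)[s^{-1}]=A(\G)$, and
$A(\E|_\lambda)[s(\lambda)^{-1}]=A(\G|_\lambda)$ for every $\lambda$.
\end{lemma}
\begin{proof}
By~\eqref{eq:member}, $f\chi^us^k$ lies in $A(\E)$ exactly when
\[
u+kw\in\delta^\vee\quad\text{and}\quad
\Div f+\sum_j\big(h_j(u+kw)-km_j\big)D_j\geq0.
\]
The first condition holds for large $k$ if and only if
$u\in(\delta\cap w^\perp)^\vee$. The coefficient of $D_j$ is then the minimum of
$\pair{v}{u}+k(\pair{v}{w}-m_j)$ over the vertices $v$ of $\E_j$. If
$\G_j\neq\emptyset$, it equals $\min\pair{\G_j}{u}$ for large $k$; otherwise it
tends to $\infty$. So for large $k$ the two conditions say that
$f\chi^u\in A(\G)$. The same argument applies with $D_j(\lambda)$ in place of
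$D_j$.
\end{proof}

The next proposition is a version in families of the face criterion for curves
in~\cite{IS}. As there and in \cite[proposition 3.4]{AHS}, we cover by
localizations. What makes the proof short is that monomials suffice.

\begin{prop}\label{prop:open}
Let $\F\subset\E$ be polyhedral divisors on $Y^\tot$ as above, with tailcones
$\delta'\subset\delta$ and $\deg\E\subset\delta\setminus\{0\}$. Assume that
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $\F_I\prec\E_I$ for every subset $I$ of a block, including
$I=\emptyset$;
\item\label{it:b} $\deg\F=\deg\E\cap\delta'$.
\end{enumerate}
Then there are finitely many $s\in A(\E)$ such that $X(\F)$ maps isomorphically
onto the union of the principal open sets $X(\E)_s$, and each $X(\F|_\lambda)$
maps isomorphically onto the union of the $X(\E|_\lambda)_{s(\lambda)}$.
\end{prop}
\begin{proof}
For $I\subset J$, let $\F[I]$ arise from $\F$ by making all coefficients outside
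$I$ empty. If no $\F_j$ is empty, consider only the set $I=J$. Otherwise,
consider for each $P$ the set $I=\{j\in J_P\mid\F_j\neq\emptyset\}$. In both
cases the $X(\F[I])$ form an open cover of $X(\F)$. Indeed, in the second case
$\loc\F=\spec A(\F)_0$ is affine, the affine open sets $\loc\F[I]$ cover it
because divisors from different blocks are disjoint, and $X(\F[I])$ is the
preimage of $\loc\F[I]$.

Fix one of these sets $I$. Then $\F_I$ is a nonempty face of $\E_I$: this
is~\ref{it:a}, or for $I=J$ it follows from~\ref{it:b} and
$\delta'\prec\delta$. Write $\F_I=\face(\E_I,w)$ with $w\in\delta^\vee\cap M$.
Taking tailcones gives $\delta'=\delta\cap w^\perp$, and
lemma~\ref{lem:summands} gives $\F_j=\face(\E_j,w)$ for $j\in I$.
By~\ref{it:b}, $\deg\E\cap w^\perp=\deg\F$, which is nonempty only if $I=J$. Thus
\[
\sum_{j\in J}h_j(w)=\min\pair{\deg\E}{w}
\]
is zero if $I=J$, and is positive or infinite otherwise. We can therefore choose
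rational numbers $m_j$ with sum zero such that
\[
m_j=h_j(w)\ \text{ for }j\in I,\qquad m_j<h_j(w)\ \text{ for }j\notin I.
\]
Rescale $w$ and the $m_j$ together so that the $m_j$ are integers.
Lemma~\ref{lem:monomial} now gives $A(\E)[s^{-1}]=A(\F[I])$. As
$A(\E)\subset A(\F)\subset A(\F[I])$, this ring is also $A(\F)[s^{-1}]$. So
$X(\F[I])$ is the full preimage of $X(\E)_s$ and maps isomorphically onto it.
This proves the first claim. The same sets $I$ and monomials $s$ prove the
second.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:glue}]
By~\eqref{eq:sum} we have $\D^{\I,\tot}|_0=\D^\I$. Hence
$\deg\D^{\I,\tot}=\deg\D^\I$, and $\D^{\I,\tot}$ is proper. For $\J\subset\I$,
the pair $\D^{\I,\tot}\subset\D^{\J,\tot}$ satisfies the hypotheses of
proposition~\ref{prop:open}, by definition~\ref{def:decomp}\ref{it:faces} and
by~\eqref{eq:face} applied to $\D^\I\prec\D^\J$. So $\dfan^\tot$ is a divisorial
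fan.

Now take $\J=\{\D\}$. Then $X(\D^{\I,\tot})=\bigcup_sX(\D^\tot)_s$. By
theorem~\ref{thm:affine} this is flat over $B$, with fiber
$\bigcup_sX(\D^{(\lambda)})_{s(\lambda)}=X(\D^{\I,\tot}|_\lambda)$. All these
identifications are given by the substitution $t=\lambda$, so they respect the
gluing.
\end{proof}

The rest of this section compares our description of the fibers with that
of~\cite{IV}, and is not needed later. There the fiber is stated to be
$X(\dfan^{(\lambda)})$, where $\dfan^{(\lambda)}$ consists of the intersections
of the $\D^{(\lambda)}$, and the proof uses without comment that
\begin{equation}\label{eq:commute}
\D^{\I,\tot}|_\lambda=\bigcap_{\D\in\I}\D^{(\lambda)}\qquad\text{for all }\I.
\end{equation}
When~\eqref{eq:commute} holds, theorem~\ref{thm:glue} says exactly that
$\dfan^{(\lambda)}$ is a divisorial fan and that
$\pi^{-1}(\lambda)=X(\dfan^{(\lambda)})$, chart by chart. Conversely, such an
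identification forces~\eqref{eq:commute}, because a proper $\D$ can be recovered
from $A(\D)\subset\CC(\PP^1)[M]$ by semiampleness.

\begin{prop}
Equation~\eqref{eq:commute} holds for $\lambda=0$ and for general $\lambda$. It
holds for all $\lambda$ if every slice $\dfan_P$ with $r_P\geq2$ has convex
support, for instance if $\dfan$ is complete.
\end{prop}
\begin{proof}
Let $I\neq\emptyset$ be the set of those $i$ for which $t_{P,i}$ takes a given
value at $\lambda$, and write $\Delta^I=\sum_{i\in I}\Delta^i$. We need
$\sum_{i\in I}\bigcap\Delta^i=\bigcap\Delta^I$ for every collection of cells of
$\dfan_P$. This is trivial if $|I|=1$, and is~\eqref{eq:sum} if $I$ contains all
indices. It remains to treat a slice with convex support.

Fix $x\in N_\QQ$ and call a cell $\Delta$ \emph{relevant} if $x\in\Delta^I$. Let
$\Phi(\Delta)$ be the set of tuples in $\prod_{i\in I}\Delta^i$ with sum $x$. It
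suffices to show that $\Phi$ is the same for all relevant cells. If
$\nabla=\face(\Delta,w)$ is a relevant cell, then $\nabla^i=\face(\Delta^i,w)$ by
lemma~\ref{lem:summands}, so $\Phi(\nabla)=\Phi(\Delta)$. We thus need only join
any two relevant cells by a chain in which consecutive cells have relevant
intersection. For this we use the classical local-to-global convexity argument
of Tietze and Nakajima.

Put $\Delta_\eta=\Delta^I+\eta\Delta$. Choose a small ball $U$ around $x$, and
then $\eta>0$ so small that $\Delta_\eta$ meets $U$ exactly when $\Delta$ is
relevant. Since $\Delta_\eta$ and $\Delta$ have the same normal fan, we can glue
the $\Delta_\eta$ abstractly along their faces $(\Delta\cap\nabla)_\eta$. This
gives a connected finite polyhedral complex $Z$ with a map to $N_{\mathbb R}$.
The tangent cones of $\Delta_\eta$ and $\Delta$ along corresponding faces agree,
so the map identifies a neighborhood of each point with a translate of a convex
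piece of the support of $\dfan_P$. A shortest path in $Z$ therefore maps to a
straight segment. If its ends lie over $U$, so does the whole path, and the
cells it meets provide the required chain.
\end{proof}

A related result on slices with convex support is \cite[proposition 1.4]{HI}.
Without some hypothesis, \eqref{eq:commute} is false.

\begin{ex}
Let $N=\ZZ$, and let $\dfan$ consist of
$\D=\{0\}\otimes0+\emptyset\otimes\infty$,
$\D'=\{1\}\otimes0+\emptyset\otimes\infty$ and their intersection. Decompose
$\dfan_0$ by $0=0+0+0$ and $1=1+(-1)+1$, using the standard coordinate $y_0$. At
$\lambda=(0,1)$, both $\D^{(\lambda)}$ and $\D'^{(\lambda)}$ have coefficient
$\{0\}$ at $0$, while the restriction of $\D^\tot\cap\D'^{\,\tot}$ has
coefficient $\emptyset$ there. So the orbit over $0$ is doubled and
$\pi^{-1}(\lambda)$ is not separated, whereas
$X(\dfan^{(\lambda)})\cong\Aff^2\setminus\{0\}$.
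\end{ex}

\section{The Kodaira-Spencer Class}\label{sec:ks}
Locally trivial first-order deformations of a variety $X$ are classified by
$H^1(X,\T_X)$, which is all of $T^1_X$ if $X$ is smooth
\cite[theorem 2.4.1]{Ser}. Consider a decomposition of $\dfan$ with a single
parameter $t=t_{P,1}$. Write $y=y_P$, let $\infty$ be the pole of $y$, and for
$v\in N$ let $\partial_v$ be the derivation $f\chi^u\mapsto\pair{v}{u}f\chi^u$.

We work in the setting of \cite[section 5]{IV}, which makes two assumptions on
each $\D\in\dfan$ with $\D_P\neq\emptyset$. First, $\D_Q$ is empty or equal to
$\tail\D$ for $Q\neq P,\infty$. Second, one can choose $a_\D=\pm1$ and
$v_\D\in N$ such that $v_\D+\tail\D$ equals $\D_P^1$ if $a_\D=1$, and equals
$\D_P^0$ if $a_\D=-1$. When $\D_P=\emptyset$, put $a_\D=1$ and $v_\D=0$.

\begin{thm}[{\cite[theorem 5.1]{IV}}]\label{thm:ks}
Modulo $t^2$, the family $\pi$ is trivial on each $X(\D)$. Its Kodaira-Spencer
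class is represented by
\[
d_{\D,\E}=\frac{a_\D-a_\E}{2}\,\partial_y+y^{-1}\partial_{a_\D v_\D-a_\E v_\E},
\qquad\D,\E\in\dfan.
\]
\end{thm}
\begin{proof}
We use the classical recipe of lifting $\partial_t$ to each chart. Put
\[
\theta_\D=\begin{cases}
\partial_t-(y-t)^{-1}\partial_{v_\D}&\text{if }a_\D=1,\\
\partial_t+\partial_y+y^{-1}\partial_{v_\D}&\text{if }a_\D=-1.
\end{cases}
\]
We claim that $\theta_\D$ preserves $A=A(\D^\tot)$. If $\D_P=\emptyset$, then
$\theta_\D=\partial_t$ is tangent to every $D_j$ with nonempty coefficient, and
the claim is clear. Otherwise, the degree $u$ part of $A$ consists of the
products of
\[
e_u=y^{-\floor{\min\pair{\D_P^0}{u}}}\,(y-t)^{-\floor{\min\pair{\D_P^1}{u}}}\chi^u
\]
with the sections on $\loc\D\times B$ of some multiple of $\{\infty\}\times B$.
The vector fields $\partial_t$ and $\partial_y$ are regular on $Y^\tot$ and
tangent to this divisor, so they preserve the space of sections. The choice of
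$v_\D$ gives $\theta_\D(e_u)=0$, and the claim follows.

Since $\theta_\D(t)=1$, the rule $f\mapsto f-t\,\theta_\D(f)$ defines a ring
homomorphism $A/tA\to A/t^2A$ splitting the projection. By flatness it extends
to an isomorphism $\iota_\D\colon(A/tA)\otimes\CC[t]/t^2\to A/t^2A$. On overlaps
we have $\iota_\E^{-1}\iota_\D=\mathrm{id}+t\,(\theta_\E-\theta_\D)|_{t=0}$, and
$(\theta_\E-\theta_\D)|_{t=0}=d_{\D,\E}$.
\end{proof}

\section{First-Order Deformations of Toric Varieties}\label{sec:toric}
Let $N'$ and $M'$ be dual lattices, let $\Sigma$ be a fan in $N'_\QQ$ with
convex support, and let $X=\tv(\Sigma)$. We identify rays with their primitive
generators. Fix $R\in M'$. The \emph{height} of a ray $\rho$ is
$\pair{\rho}{R}$, and $\rho$ is \emph{positive} if its height is. The nonempty
sets $\Delta_\sigma=\sigma\cap[R=1]$ are the cells of a subdivision of the convex
set $H=|\Sigma|\cap[R=1]$. The vertices of $\Delta_\sigma$ correspond to the
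positive rays of $\sigma$, and its tailcone is
$\delta_\sigma=\sigma\cap R^\perp$. Any two of the $\delta_\sigma$ meet in a
common face.

Let $\rho$ be a ray of height one. The graph $\Gamma_\rho$ has the positive rays
other than $\rho$ as vertices, two of them being adjacent if they lie in a common
cone. For smooth $\Sigma$ this is the graph $\Gamma_\rho(-R)$ of~\cite{IV}. Each
cone meets at most one connected component of $\Gamma_\rho$. For a component
$C$, put $\epsilon_\sigma=\epsilon_\sigma^{\rho,C}=1$ if $\sigma$ has a ray in
$C$, and $\epsilon_\sigma=0$ otherwise.

Split $N'=N\oplus\ZZ\rho$ with $N=N'\cap R^\perp$, and put $y=\chi^R$. The
polyhedral divisors
\[
\D^\sigma=(\Delta_\sigma-\rho)\otimes0+\big((\sigma\cap[R=-1])+\rho\big)\otimes\infty
\]
with tailcones $\delta_\sigma$ are proper. They satisfy
$A(\D^\sigma)=\CC[\sigma^\vee\cap M']$ and
$\D^\sigma\cap\D^\tau=\D^{\sigma\cap\tau}$, so they form a divisorial fan $\dfan$
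with $X(\dfan)=X$. Call $\epsilon_\sigma$ the \emph{type} of the cell
$\Delta=\Delta_\sigma-\rho$ of $\dfan_0$, and set
\[
(\Delta^0,\Delta^1)=\begin{cases}
(\Delta,\tail\Delta)&\text{if $\Delta$ has type }0,\\
(\tail\Delta,\Delta)&\text{if $\Delta$ has type }1.
\end{cases}
\]

\begin{prop}[{cf.\ \cite[proposition 6.4]{IV}}]
This is a decomposition of $\dfan$, with $r_0=1$ and $r_\infty=0$.
\end{prop}
\begin{proof}
Admissibility is clear. Note that if two cells of different types meet, their
intersection has $0$ as its only vertex, and so equals its own tailcone.

We check definition~\ref{def:decomp}\ref{it:compat} for cells $\Delta,\nabla$
which meet. If they have the same type, then $\Delta\cap\nabla$ has that type or
equals its tailcone, and the condition holds. If not, then $0\in\nabla$ and
$\Delta\cap\nabla\subset\tail\nabla\subset\nabla$. So
$\Delta\cap\tail\nabla=\Delta\cap\nabla$, and symmetrically, as required.

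Condition~\ref{it:faces} for $I=\{0,1\}$ now follows from~\eqref{eq:sum}. For
$|I|=1$, it suffices to show that any $\Delta^i$ and $\nabla^i$ meet in a common
face. This is clear for equal types, so consider a nonempty
$G=\Delta\cap\tail\nabla$ with $\Delta,\nabla$ of different types. Let $W_k$ be
the union of the cells of type $k$. The set $W_0\cup W_1$ is convex and contains
$0$, and $W_0\cap W_1$ is a union of cones. For $x\in W_k$, the connected set
$(0,1]\cdot x$ therefore lies in $W_0\cap W_1$ or misses it, and in both cases it
lies in $W_k$. Being closed, $W_k$ then contains the tailcones of its cells.

A relative interior point of $G$ thus lies in a cell $\nabla'$ of the same type
as $\nabla$. The face $F=\Delta\cap\nabla'$ of $\Delta$ contains this point, hence
all of $G$. Since $F$ equals its tailcone, $G=F\cap\tail\nabla$ is a common face
of $F$ and $\tail\nabla$, and so of $\Delta$ and $\tail\nabla$.
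\end{proof}

Let $\pi(C,\rho,R)$ be the resulting $T$-deformation over $\Aff^1$. From now on,
for $v\in N'_\CC$ we let $\partial_v$ denote the derivation
$\chi^u\mapsto\pair{v}{u}\chi^u$ of $\CC[M']$, so that
$\partial_y=\chi^{-R}\partial_\rho$. Theorem~\ref{thm:ks} applies with
$a_{\D^\sigma}=1-2\epsilon_\sigma$ and $v_{\D^\sigma}=0$. It shows that the class
of $\pi(C,\rho,R)$ is given by the cocycle
\begin{equation}\label{eq:toricks}
d_{\sigma,\tau}=(\epsilon_\tau-\epsilon_\sigma)\,\chi^{-R}\partial_\rho,
\end{equation}
which has degree $-R$. We come to the main theorem, whose smooth complete case is
\cite[theorem 6.5]{IV}.

\begin{thm}\label{thm:span}
Let $X$ be a toric variety whose fan has convex support, and let $R\in M'$. Then
$H^1(X,\T_X)(-R)$ is spanned by the classes of the $\pi(C,\rho,R)$, with $\rho$ a
ray of height one and $C$ a component of $\Gamma_\rho$. In particular, if $X$ is
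smooth and complete, these classes span $T^1_X(-R)$.
\end{thm}

We first recall the homogeneous vector fields on a toric chart, a computation
going back to Demazure. Let $L_\sigma$ be the space of $v\in N'_\CC$ for which
$\chi^{-R}\partial_v$ is regular on $\tv(\sigma)$.

\begin{lemma}\label{lem:L}
If $\sigma$ has no positive ray, then $L_\sigma=N'_\CC$. If it has a single
positive ray $\rho$, and $\rho$ has height one, then $L_\sigma=\CC\rho$. In all
other cases $L_\sigma=0$.
\end{lemma}
\begin{proof}
The space $L_\sigma$ is the annihilator of those $u\in\sigma^\vee\cap M'$ with
$u-R\notin\sigma^\vee$. In the first case there are no such $u$, and in the
second they all lie in $\rho^\perp$. On the other hand, $L_\sigma\subset L_\rho$
for every positive ray $\rho$ of $\sigma$, and $L_\rho$ is the annihilator of the
$u$ with $0\leq\pair{\rho}{u}<\pair{\rho}{R}$. This is $\CC\rho$ in height one,
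and $0$ in greater height.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:span}]
We use the affine cover by all $\tv(\sigma)$, $\sigma\in\Sigma$. Given a cocycle
$d$ of degree $-R$, write $d_{0,\sigma}=\chi^{-R}\partial_{v_\sigma}$, where $0$
is the zero cone. Then $d_{\sigma,\tau}=\chi^{-R}\partial_{v_\tau-v_\sigma}$. So
cocycles are described by families $(v_\sigma)$ in $N'_\CC$ with
\begin{equation}\label{eq:family}
v_\sigma-v_\tau\in L_{\sigma\cap\tau}.
\end{equation}
Such a family gives a coboundary if there is a $v$ with $v_\sigma-v\in L_\sigma$
for all $\sigma$. By~\eqref{eq:toricks}, the family
$(\epsilon_\sigma^{\rho,C}\rho)$ describes $\pi(C,\rho,R)$. Now fix any family
satisfying~\eqref{eq:family}.

We claim that \emph{$v_\sigma=v_\tau$ if $\sigma$ and $\tau$ both contain a ray
$\rho$ of height one and meet the same component $C$ of $\Gamma_\rho$.} Let $K$
be the union of the cells whose only vertex is $\rho$. Each of them has the form
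$\rho+\delta_\kappa$, so $K$ is invariant under all positive dilations centered
at $\rho$. Realize the edges of $C$ as segments in $H$, and follow them from a
vertex of $\Delta_\sigma$ to a vertex of $\Delta_\tau$. This path avoids $K$,
because a cell meeting one of the segments has one of its ends as a vertex.

Now shrink the path towards $\rho$ by a dilation, until it meets only cells
containing $\rho$. The new path still runs from $\Delta_\sigma$ to $\Delta_\tau$
within $H\setminus K$. If $\Delta_\kappa$ and $\Delta_{\kappa'}$ share a point of
it, then $\kappa\cap\kappa'$ contains $\rho$ and a second positive ray, so
$v_\kappa=v_{\kappa'}$ by~\eqref{eq:family} and lemma~\ref{lem:L}. As the path is
connected and is covered by finitely many closed cells, the claim follows.

Since $L_\rho=\CC\rho$, the claim provides numbers $c_{\rho,C}$ such that
$v_\sigma-v_\rho=c_{\rho,C}\,\rho$ for all $\sigma$ containing $\rho$ and meeting
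$C$. It remains to show that
\[
v'_\sigma=v_\sigma-\sum_{\rho,C}c_{\rho,C}\,\epsilon_\sigma^{\rho,C}\rho
\]
gives a coboundary. Let $\sigma$ have at least two positive rays, and let $\mu$
be one of them. For $\rho\neq\mu$, the ray $\mu$ is a vertex of $\Gamma_\rho$, so
$\epsilon_\sigma^{\rho,C}=\epsilon_\mu^{\rho,C}$ and these terms cancel in
$v'_\sigma-v'_\mu$. If $\mu$ has height one, what remains is
$v_\sigma-v_\mu-c_{\mu,C}\,\mu=0$, where $C$ is the component of $\Gamma_\mu$ met
by $\sigma$. If $\mu$ has greater height, what remains is
$v_\sigma-v_\mu\in L_\mu=0$. So $v'_\sigma=v'_\mu$ in both cases.

In particular, $v'$ agrees on any two positive rays in a common cone. Since $H$
is connected, there is a single vector $v$ with $v'_\mu=v$ for all positive rays
$\mu$. Finally, $v'_\sigma-v\in L_\sigma$ for every $\sigma$. We have just seen
this if $\sigma$ has at least two positive rays, and it is trivial if $\sigma$
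has none. If $\mu$ is the only one, then $v'_\sigma-v'_\mu\in L_\mu=L_\sigma$,
because $v'$ also satisfies~\eqref{eq:family}.
\end{proof}

\end{document}
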